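\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{Corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\def \R {{\mathbb R}}
\def \C {{\mathbb C}}
\def \eps {\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}

\title[Tails under finite free entropy]{A phase transition for tails under finite free entropy and a conjecture of Charlesworth and Shlyakhtenko}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

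\begin{abstract}
We ask how much mass the distribution of a non-commutative polynomial can put near a point, when its variables have finite non-microstates free entropy $\chi^*$. On the logarithmic scale, the tail at $0^+$ of one polynomial is square integrable and in general no better, while the joint tail of two of the variables is integrable. This gap disproves the conjecture of Charlesworth and Shlyakhtenko that non-degenerate polynomial maps preserve finiteness of $\chi^*$. For a single polynomial we prove the conjecture in degree two, and in every degree away from finitely many points. The tail estimates come from a matrix version of the integrated $S$-transform, whose variation along the free heat flow is bounded by the entropy production.
\end{abstract}
\maketitle

\section{Introduction}

Let $\cM$ be a von Neumann algebra with a faithful normal tracial state $\tau$. The distribution of a self-adjoint $T\in\cM$ is a probability measure $\mu_T$ on $\R$, and a basic indicator of its regularity is the logarithmic energy
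\[
I(\mu)=-\iint\log|x-y|\,\mu(\dd x)\mu(\dd y).
\]
For a tuple $X=(X_1,\ldots,X_n)$ of self-adjoint elements, the corresponding role is played by Voiculescu's non-microstates free entropy $\chi^*$ \cite{Voi98}. Let $\sigma_1,\ldots,\sigma_n$ be free standard semicircular elements, free from $X$, and put $X^s_j=X_j+\sqrt s\,\sigma_j$. With $\Phi^*$ denoting the free Fisher information, one has
\begin{align}\label{eq:chi}
\chi^*(X)>-\infty\qquad\mbox{if and only if}\qquad \int_0^1\Phi^*(X^s)\,\dd s<+\infty .
\end{align}
For one variable, $\chi^*(T)$ equals $-I(\mu_T)$ up to an additive constant.

It is natural to expect that regularity of $X$ passes to polynomials in $X$, unless these satisfy a relation. The absence of relations is expressed as follows.

\begin{defin}
A tuple $Z=(Z_1,\ldots,Z_m)$ of self-adjoint elements of $\cM$ is called non-degenerate if $T_1=\ldots=T_m=0$ are the only finite rank operators on $L^2(\cM)$ with $\sum_j[T_j,Z_j]=0$.
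\end{defin}

In the notation of \cite{CoS05,CS16} this means $\Delta_\cM(Z)=m$. Every generating tuple of finite entropy is non-degenerate, see \cite{CoS05} and \cite[Section 2.2]{CS16}. Charlesworth and Shlyakhtenko proposed the following. It is the assertion about entropy in the conjecture of \cite[Section 2.4]{CS16}.

\begin{conjecture}\label{conj}
Assume that $X$ generates $\cM$ and $\chi^*(X)>-\infty$. If $P_1,\ldots,P_m$ are self-adjoint polynomials and $Z=(P_1(X),\ldots,P_m(X))$ is non-degenerate, then $\chi^*(Z)>-\infty$.
\end{conjecture}

Earlier results concern the case $m=1$. If $\chi^*(X)>-\infty$ and $P$ is non-constant, then $\mu_{P(X)}$ has no atoms \cite{CS16,MSW17}, but no rate of decay of the mass of small intervals is given there. Finite energy was obtained in \cite{CS16} for free variables with algebraic distributions, and for polynomials close to linear ones when the microstates entropy $\chi$ is finite. The closest work to ours is that of Banna and Mai, who strengthened the hypothesis.

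\begin{thm}[\mbox{\cite[Theorems 1.1 and 1.2]{BM20}}]\label{thm:BM}
If $\Phi^*(X)<+\infty$ and $P$ is a non-constant self-adjoint polynomial, then the distribution function of $P(X)$ is H\"older continuous. In particular, $\chi^*(P(X))>-\infty$.
\end{thm}

One always has $\chi\leq\chi^*$ \cite{BCG03}, and the inequality can be strict \cite{OAI26,Jek26}. Thus a hypothesis on $\chi^*$ gives no direct access to matrix approximations.

Under \eqref{eq:chi} alone, tails may be slowly varying, and they have to be measured on the logarithmic scale. Our first result exhibits two regimes. For a polynomial $P$, not necessarily self-adjoint, let
\[
Q_P(\eps)=\sup_{a\in\C}\,\mu_{|P(X)-a|}\big([0,\eps]\big).
\]

\begin{thm}\label{thm:tails}
Assume that $\chi^*(X)>-\infty$.
\begin{enumerate}[(i)]
\item For every non-constant polynomial $P$,
\[
\int_0^1 Q_P(\eps)^2\,\frac{\dd\eps}{\eps}<+\infty .
\]
\item If $n\geq2$, then $\tau\big(\log(X_1^2+X_2^2)\big)>-\infty$, that is,
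\[
\int_0^1\mu_{X_1^2+X_2^2}\big([0,\eps]\big)\,\frac{\dd\eps}{\eps}<+\infty .
\]
\end{enumerate}
\end{thm}

The difference between the two exponents is visible on a simple family.

\begin{example}[Log-Pareto distributions]\label{ex:pareto}
For $\beta>0$ let $\pi_\beta$ be the law of $e^{-A}$, where $\mathbb P(A>\lambda)=\lambda^{-\beta}$ for $\lambda\geq1$. Thus $\pi_\beta([0,\eps])=\log(1/\eps)^{-\beta}$ for $\eps\leq1/e$. If $A'$ is an independent copy of $A$, then
\[
I(\pi_\beta)=\mathbb E\min\{A,A'\}-\mathbb E\log\big(1-e^{-|A-A'|}\big).
\]
The last term is finite, because $A-A'$ has a bounded density. Hence
\[
I(\pi_\beta)<+\infty\iff\beta>\tfrac12,\qquad\qquad \int\log x\,\pi_\beta(\dd x)>-\infty\iff\beta>1 .
\]
In particular, the exponent $2$ in Theorem \ref{thm:tails} $(i)$ cannot be lowered.
\end{example}

The range between these two thresholds settles Conjecture \ref{conj} in the negative.

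\begin{thm}\label{thm:counter}
Let $2\leq m\leq n$ and $\beta\in(1/2,1]$. Let $X_1,\ldots,X_n$ be free generators of $\cM$, where $X_1$ has distribution $\pi_\beta$ and the others are standard semicircular. Then $\chi^*(X)>-\infty$, the tuple
\[
Z=(X_1,\,X_1X_2X_1,\,X_3,\ldots,X_m)
\]
is non-degenerate, and $\chi^*(Z)=-\infty$.
\end{thm}

This obstruction needs two polynomials. For one polynomial our results are positive.

\begin{thm}\label{thm:one}
Assume that $\chi^*(X)>-\infty$ and let $P$ be a self-adjoint polynomial of degree $d\geq1$.
\begin{enumerate}[(i)]
\item If $d\leq2$, then $\chi^*(P(X))>-\infty$. More precisely,
\[
I\big(\mu_{P(X)}\big)\leq I\big(\mu_{P(X^1)}\big)+8\int_0^1\Phi^*(X^s)\,\dd s<+\infty .
\]
\item Let $d$ be arbitrary and $R>\max_j\|X_j\|$. There is a finite set $\Sigma_R(P)\subset\R$, depending only on $P$ and $R$, such that
\[
I\big(g^2\mu_{P(X)}\big)<+\infty,\qquad\mbox{where}\quad g(x)=\prod_{c\in\Sigma_R(P)}(x-c).
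\]
\end{enumerate}
\end{thm}

We do not decide the case $m=1$, $d\geq3$ completely. By Theorem \ref{thm:one} $(ii)$, the energy can diverge only at finitely many points. At each of them, Theorem \ref{thm:tails} $(i)$ gives the tail bound which finite energy would imply.

Our method for the tail estimates parallels an idea of Ko\l{}odziejek and Szpojankowski \cite{KS22}. They translate a tail into the behavior of the $S$-transform of a real argument near an endpoint of its domain, perform the free operation on the $S$-transform, and translate back. Their operation is the free multiplicative convolution, while ours is the flow $s\mapsto X^s$, for which no product formula is available. We write the integral of $\log S$ as a Legendre transform, and in this form extend it to linear matrix pencils. We then show that its value at level $t$ moves along the flow with speed at most a constant times $\Phi^*(X^s)/t$. Part $(ii)$ of Theorem \ref{thm:tails} uses a fixed level. Part $(i)$ requires $t\to0^+$, and this is what produces the exponent $2$.

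The paper is arranged as follows. Section \ref{sec:prelim} collects facts about conjugate variables and singular values. In Section \ref{sec:S} we define the integrated $S$-transform of a pencil and prove the main inequality. In Section \ref{sec:tail} we pass to tails and obtain Theorem \ref{thm:tails}. Section \ref{sec:counter} contains the proof of Theorem \ref{thm:counter}. In Section \ref{sec:energy} we follow the energy itself along the flow and prove Theorem \ref{thm:one}. Further consequences are listed in Section \ref{sec:misc}.

\section{Preliminaries}\label{sec:prelim}

For a matrix $T$ over $\cM$ we denote by $E(T)$ the scalar matrix obtained by applying $\tau$ to each entry. We put $\Tr_\tau=\Tr\circ E$, where $\Tr$ is the unnormalized trace. The letter $C$ stands for finite constants, which may change from line to line.

\subsection{Conjugate variables}
On words in $x_1,\ldots,x_n$ the free difference quotients are given by $\partial_jw=\sum_{w=ax_jb}a\otimes b$. We write $(a\otimes b)\#\xi=a\xi b$. A self-adjoint tuple $Y$ has finite free Fisher information if there are $\xi_j=\xi_j^*\in L^2(W^*(Y))$ such that
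\begin{align}\label{eq:conj}
\tau\big(F(Y)\xi_j\big)=(\tau\otimes\tau)\big(\partial_jF(Y)\big)
\end{align}
for all polynomials $F$. In this case $\Phi^*(Y)=\sum_j\|\xi_j\|_2^2$. Put
\[
\mathcal D_jF=(\tau\otimes\id)\big(\partial_jF(Y)\big),\qquad \mathcal D'_jF=(\id\otimes\tau)\big(\partial_jF(Y)\big).
\]

\begin{thm}[\mbox{\cite{Dab10}, see also \cite[Section 2.3]{BM20}}]\label{thm:Dab}
If $\Phi^*(Y)<+\infty$, then for every polynomial $F$ both $\|\mathcal D_jF\|_2$ and $\|\mathcal D_j'F\|_2$ are at most $2\|\xi_j\|_2\|F(Y)\|$.
\end{thm}

For polynomials $F$ and $V$, \eqref{eq:conj} and the Leibniz rule give
\[
\tau\big((\mathcal D_jF)V(Y)\big)=\tau\big(F(Y)V(Y)\xi_j\big)-\tau\big(F(Y)\mathcal D_j'V\big).
\]
By Theorem \ref{thm:Dab} and Kaplansky's density theorem,
\begin{align}\label{eq:L1}
\|\mathcal D_jF\|_1\leq3\|\xi_j\|_2\|F(Y)\|_2 .
\end{align}
So $\mathcal D_j$ defines a bounded operator from $L^2(W^*(Y))$ to $L^1(W^*(Y))$.

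\begin{thm}[\mbox{\cite{Voi98}}]\label{thm:flow}
For $s>0$ the tuple $X^s$ has conjugate variables $\xi_j^s$, equal to the conditional expectations of $s^{-1/2}\sigma_j$ onto $W^*(X^s)$. The function $s\mapsto\Phi^*(X^s)$ is nonincreasing and $0<\Phi^*(X^s)\leq n/s$.
\end{thm}

Since $\frac{\dd}{\dd s}X_j^s=\frac12s^{-1/2}\sigma_j$, it follows that
\begin{align}\label{eq:flow}
\tau\Big(V\frac{\dd}{\dd s}X_j^s\Big)=\frac12\tau\big(V\xi_j^s\big),\qquad V\in W^*(X^s).
\end{align}

\subsection{Singular values and linearization}
For a square matrix $T$ over $\cM$ let $N_T(u)=\Tr_\tau\big(1_{[0,u]}(|T|)\big)$. The usual inequalities for singular values \cite{FK86} give
\begin{align}\label{eq:N}
N_{UTV}\big(\|U\|\|V\|u\big)\geq N_T(u),\qquad N_{T'}\big(u+\|T-T'\|\big)\geq N_T(u).
\end{align}
We will also use that $\Tr_\tau\log$ is monotone on positive matrices, and that for a rectangular $T$ and a positive definite scalar matrix $B$,
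\begin{align}\label{eq:det}
\begin{split}
\Tr_\tau\log(TT^*+B)-\log\det B&=\Tr_\tau\log\big(1+B^{-1/2}TT^*B^{-1/2}\big)\\
&=\Tr_\tau\log\big(1+T^*B^{-1}T\big).
\end{split}
\end{align}

A pencil is an expression $L=A_0+\sum_jA_jx_j$ with scalar $D\times D'$ matrices $A_j$. Repeated use of Higman's identity
\[
\begin{pmatrix}1&p\\0&1\end{pmatrix}\begin{pmatrix}f+pq&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-q&1\end{pmatrix}=\begin{pmatrix}f&p\\-q&1\end{pmatrix}
\]
produces, for every polynomial $P$, a square pencil $L$, an upper unitriangular polynomial matrix $U$ and a lower unitriangular polynomial matrix $V$ such that
\begin{align}\label{eq:lin}
L_a:=L-a\,e_{11}=U\big((P-a)\oplus1\big)V,\qquad a\in\C .
\end{align}

\section{$S$-transform}\label{sec:S}

Let $\mu$ be a compactly supported probability measure on $[0,+\infty)$ without an atom at $0$. The function $\psi_\mu(z)=\int\frac{zx}{1-zx}\,\mu(\dd x)$ maps $(-\infty,0)$ bijectively onto $(-1,0)$, and $S_\mu(z)=\frac{1+z}{z}\psi_\mu^{\langle-1\rangle}(z)$. Equivalently, for $t\in(0,1)$,
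\begin{align}\label{eq:Sb}
S_\mu(t-1)=\frac{t}{(1-t)\,b(t)},\qquad\mbox{where}\quad\int\frac{b(t)}{x+b(t)}\,\mu(\dd x)=t .
\end{align}
Thus $b(t)$ is a smoothed quantile of $\mu$. For this reason $S_\mu$ near $-1$ describes the tail at $0^+$, see \cite[Section 7.2]{KS22}. The next formula is elementary. For related integrals of $\log S_\mu$ we refer to \cite{HaM13}.

\begin{lemma}\label{lem:legendre}
For $t\in(0,1)$,
\begin{multline*}
\inf_{b>0}\Big\{\int\log(x+b)\,\mu(\dd x)-t\log b\Big\}\\
=-t\log t-(1-t)\log(1-t)-\int_t^1\log S_\mu(u-1)\,\dd u .
\end{multline*}
\end{lemma}
\begin{proof}
The infimum is attained at $b(t)$, so the derivative of the left hand side is $-\log b(t)$. By \eqref{eq:Sb} the right hand side has the same derivative. As $t\to1^-$ we have $(1-t)b(t)\to\int x\,\mu(\dd x)$, and both sides tend to $0$.
\end{proof}

The left hand side makes sense when $b$ is a matrix.

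\begin{defin}
Let $T$ be a $D\times D'$ matrix over $\cM$ and let $\eps>0$. The integrated $S$-transform of $T$ with cutoff $\eps$ is
\[
\Lambda^\eps_T(t)=\inf_{B\geq\eps}\big\{\Tr_\tau\log(TT^*+B)-t\log\det B\big\},\qquad t\in(0,1),
\]
where $B$ runs over scalar Hermitian $D\times D$ matrices.
\end{defin}

Infima of this kind appear in Gurvits' capacity \cite{Gur04}, which was related to determinants of matrix-valued semicircular elements in \cite{MS24}. The purpose of minimizing over $B$ is to bound from below the matrix $Q$ in the following inequality of Hardy type. Observe that its right hand side does not involve the size of the coefficients.

\begin{lemma}\label{lem:hardy}
Let $\Phi^*(Y)<+\infty$ and $T=A_0+\sum_jA_jY_j$. Put $H=(1+TT^*)^{-1}$ and $Q=E(H)$. Then for every $j$,
\[
\big|\Tr\big(A_jE(T^*H\xi_j)\big)\big|\leq2\,\|\xi_j\|_2^2\,\Tr\big(Q^{-1}\big).
\]
\end{lemma}
\begin{proof}
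We drop the index $j$. Let $H'=(1+T^*T)^{-1}$, $Q'=E(H')$, $G=E(T^*H)$ and
\[
\mathbf T=\begin{pmatrix}0&T\\T^*&0\end{pmatrix},\qquad \mathbf A=\begin{pmatrix}0&A\\A^*&0\end{pmatrix},\qquad \mathbf r(z)=(z-\mathbf T)^{-1}.
\]
Applying \eqref{eq:conj} to the Neumann series we get $E(\mathbf r(z)\xi)=E(\mathbf r(z))\mathbf AE(\mathbf r(z))$ for large $|z|$. By analyticity this holds in the upper half-plane. Since
\[
\mathbf r(i)=-\begin{pmatrix}iH&HT\\T^*H&iH'\end{pmatrix},
\]
the first block column of this identity reads
\begin{align}
E(H\xi)&=-QAG-G^*A^*Q,\label{eq:SD1}\\
E(T^*H\xi)&=Q'A^*Q-GAG.\label{eq:SD2}
\end{align}
Denote
\[
J=\Tr\big(AE(T^*H\xi)\big),\qquad e=\Tr(AQ'A^*Q)\geq0,\qquad M=\|\xi\|_2^2\Tr(Q^{-1}).
\]
For any matrix $F$ over $\cM$ we have $\|E(F\xi)\|_{HS}^2\leq\|\xi\|_2^2\Tr_\tau(FF^*)$. Take first $F=Q^{1/2}AT^*H$. Then $J=\Tr(Q^{-1/2}E(F\xi))$, and $T^*H^2T=H'(1-H')\leq H'$ implies
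\begin{align}\label{eq:J}
|J|^2\leq Me .
\end{align}
Next take $F=Q^{-1/2}HQ^{-1/2}$, for which
\[
\Tr_\tau(F^2)\leq\Tr_\tau(Q^{-2}H^2)\leq\Tr_\tau(Q^{-2}H)=\Tr(Q^{-1}).
\]
By \eqref{eq:SD1}, the matrix $K=Q^{1/2}AGQ^{-1/2}$ satisfies $K+K^*=-E(F\xi)$. Therefore
\[
\Re\Tr(AGAG)=\Re\Tr(K^2)\leq\tfrac14\|K+K^*\|_{HS}^2\leq\tfrac14M .
\]
Now \eqref{eq:SD2} and \eqref{eq:J} give $e=\Re J+\Re\Tr(AGAG)\leq\sqrt{Me}+M/4$. Hence $e\leq4M$, and \eqref{eq:J} yields $|J|\leq2M$.
\end{proof}

We can now prove our main tool.

\begin{thm}\label{thm:main}
Let $X$ be any self-adjoint tuple and let $L$ be a $D\times D'$ pencil. For $\eps>0$, $t\in(0,1)$ and $0\leq s_0<s_1$,
\[
\Big|\Lambda^\eps_{L(X^{s_1})}(t)-\Lambda^\eps_{L(X^{s_0})}(t)\Big|\leq\frac{2D}{t}\int_{s_0}^{s_1}\Phi^*(X^s)\,\dd s .
\]
\end{thm}
\begin{proof}
Let
\[
f(s,B)=\Tr_\tau\log\big(L(X^s)L(X^s)^*+B\big)-t\log\det B .
\]
Since $f(s,B)\geq(1-t)\log\det B$ and $B\geq\eps$, the infimum $\Lambda(s)=\inf_Bf(s,B)$ is attained in a compact set independent of $s\in[0,s_1]$. So $\Lambda$ is continuous on $[0,s_1]$ and locally Lipschitz on $(0,s_1]$.

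Let $s\in(0,s_1)$ be a point of differentiability and let $B$ be a minimizer. The function $f(\cdot,B)-\Lambda$ has a minimum at $s$, whence $\Lambda'(s)=\partial_sf(s,B)$. Write $T=B^{-1/2}L(X^s)=A_0+\sum_jA_jX_j^s$ and define $H$ and $Q$ as in Lemma \ref{lem:hardy}. By \eqref{eq:det} and \eqref{eq:flow},
\[
\Lambda'(s)=\Re\sum_j\Tr\big(A_jE(T^*H\xi_j^s)\big).
\]
Adding a positive matrix to $B$ preserves the constraint, so the gradient of $f(s,\cdot)$ at $B$ is positive semidefinite. This gradient equals $B^{-1/2}(Q-t)B^{-1/2}$. Thus $Q\geq t$, and Lemma \ref{lem:hardy} gives $|\Lambda'(s)|\leq2D\,\Phi^*(X^s)/t$.
\end{proof}

\section{$S$-transform and the tail at $0^+$}\label{sec:tail}

Theorem \ref{thm:main} compares two times. At the later one we need a power bound for the tail, with explicit dependence on the Fisher information. An estimate of this kind is behind Theorem \ref{thm:BM}, and we prove one in the form that suits us. Lowering the degree by means of $\mathcal D_j$ is an idea from \cite{MSW17}, developed in \cite{CS16,BM20}.

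\begin{lemma}\label{lem:apriori}
Let $\kappa=\Phi^*(Y)^{1/2}<+\infty$. Let $P$ have degree $d\geq1$ and let $c\neq0$ be the coefficient of a word of length $d$. For $\eps>0$ put
\[
\theta_P(\eps)=\tau\Big(\eps^2\big(\eps^2+|P(Y)|^2\big)^{-1}\Big).
\]
There is a constant $C_d$, depending only on $d$, such that
\begin{align}\label{eq:theta}
|c|\,\theta_P(\eps)^{3d/2}\leq C_d\,\kappa^d\eps .
\end{align}
In particular, $\mu_{|P(Y)|}([0,\eps])\leq2\theta_P(\eps)\leq2\big(C_d\kappa^d\eps/|c|\big)^{2/(3d)}$.
\end{lemma}

By \eqref{eq:Sb}, inequality \eqref{eq:theta} says that the $S$-transform of $|P(Y)|^2$ at $t-1$ is $O(\kappa^{2d}t^{1-3d})$ as $t\to0^+$.

\begin{proof}
Let $c$ be the coefficient of $x_jw$. Put $T=P(Y)$, $h=\eps(\eps^2+T^*T)^{-1/2}$ and $t=\theta_P(\eps)=\tau(h^2)$. Write
\[
\mathbf P=\begin{pmatrix}0&P\\P^*&0\end{pmatrix}=\sum_v\mathbf c_v\,v,\qquad \mathbf r=(z-\mathbf P(Y))^{-1},
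\]
where $v$ runs over words. Applying $\mathcal D_j$ entrywise, we have
\[
\mathcal D_j\mathbf r=\mathbf F(Y)\,\mathbf r,\qquad\mbox{where}\quad\mathbf F=\sum_{a,b}E\big(\mathbf r\,a(Y)\big)\,\mathbf c_{ax_jb}\,b .
\]
Indeed, this follows from the Neumann series for large $|z|$, and by \eqref{eq:L1} both sides are analytic in the upper half-plane.

Take $z=i\eps$. Then $\tau(\mathbf r_{11})=-it/\eps$ and $\|\mathbf r_{11}\|_2^2+\|\mathbf r_{12}\|_2^2=t/\eps^2$. The polynomial $P_1=(i\eps/t)\mathbf F_{12}$ has degree $d-1$, and its coefficient of $w$ is $c$. The operator $\mathbf r$ is normal and invertible, so $\mathbf r=|\mathbf r|\mathbf u$ with $\mathbf u$ unitary. Moreover, $|\mathbf r|$ is diagonal with lower entry $h/\eps$. The $(1,2)$ entry of $\mathbf F(Y)|\mathbf r|=(\mathcal D_j\mathbf r)\mathbf u^*$, together with \eqref{eq:L1}, gives
\[
\|P_1(Y)h\|_1\leq\frac{\eps^2}{t}\cdot3\kappa\big(\|\mathbf r_{11}\|_2+\|\mathbf r_{12}\|_2\big)\leq\frac{5\kappa\eps}{\sqrt t}.
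\]
If $d=1$, the left hand side is $|c|\tau(h)\geq|c|t$, which proves \eqref{eq:theta}. If $d>1$, let $\eta=5\kappa\eps t^{-3/2}$. From $0\leq h\leq1$ and $\eta^2/(\eta^2+x^2)\geq1-x/(2\eta)$ for $x\geq0$, we obtain
\[
\theta_{P_1}(\eta)\geq t-\frac{\tau\big(h|P_1(Y)|h\big)}{2\eta}\geq t-\frac{\|P_1(Y)h\|_1}{2\eta}\geq\frac t2 .
\]
By induction, $|c|(t/2)^{3(d-1)/2}\leq C_{d-1}\kappa^{d-1}\eta$, and \eqref{eq:theta} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tails} $(ii)$]
Let $L$ be the $2\times1$ pencil with entries $x_1,x_2$, and let $t=1/2$. By \eqref{eq:det},
\[
\Lambda^\eps_{L(Y)}\big(\tfrac12\big)=\inf_{B\geq\eps}\Big\{\tfrac12\log\det B+\tau\big(\log(1+L(Y)^*B^{-1}L(Y))\big)\Big\}.
\]
The choice $B=\eps$ shows that $\Lambda^\eps_{L(X)}(1/2)\leq\tau\big(\log(\eps+X_1^2+X_2^2)\big)$.

Now let $Y=X^1$. If $B$ has eigenvalues $b_1,b_2$ and orthonormal eigenvectors $v_1,v_2$, put $w_k=v_k^*L(Y)$. Then $1+L(Y)^*B^{-1}L(Y)\geq b_k^{-1}w_k^*w_k$ for $k=1,2$. Averaging the two resulting bounds, we see that the expression in braces is at least $\tau(\log|w_1|)+\tau(\log|w_2|)$. Each $w_k$ is linear in $Y$ and has a coefficient of modulus at least $1/\sqrt2$. By Lemma \ref{lem:apriori} and $\Phi^*(X^1)\leq n$, this sum is at least $-C$, where $C$ depends only on $n$. Theorem \ref{thm:main} gives
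\[
\tau\big(\log(\eps+X_1^2+X_2^2)\big)\geq-C-8\int_0^1\Phi^*(X^s)\,\dd s,
\]
and we let $\eps\to0^+$.
\end{proof}

For a single polynomial, the tail at a given scale is controlled by the entropy produced at comparable logarithmic scales.

\begin{proposition}\label{prop:window}
Let $\chi^*(X)>-\infty$ and let $P$ have degree $d\geq1$. There is a constant $C$ such that for all large $\lambda$,
\[
Q_P\big(e^{-3\lambda}\big)\leq C\sqrt{\frac{\mathcal E(\lambda)}{\lambda}}+Ce^{-\lambda/(3d)},\qquad\mbox{where}\quad\mathcal E(\lambda)=\int_{e^{-6\lambda}}^{e^{-\lambda/d}}\Phi^*(X^s)\,\dd s .
\]
\end{proposition}
\begin{proof}
It is enough to consider $|a|\leq\|P(X)\|+1$, and all estimates below are uniform in such $a$. Let $L_a$ be the $D\times D$ pencil from \eqref{eq:lin}. For $s\in[0,1]$ and $\lambda\geq1$ put $T_s=L_a(X^s)$ and
\[
F_\lambda(s)=\Tr_\tau\log\big(T_sT_s^*+e^{-2\lambda}\big),\qquad V_\lambda(s)=F_\lambda(s)-F_{2\lambda}(s).
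\]
Let $s_0=e^{-6\lambda}$ and $s_1=e^{-\lambda/d}$.

\textsc{Claim 1.} $|V_\lambda(s_0)-V_\lambda(s_1)|\leq C\sqrt{\lambda\,\mathcal E(\lambda)}$.\\
Let $\eps=e^{-2\lambda}$. For $B\geq\eps$ the number $\Tr_\tau\log(T_sT_s^*+B)$ is at least $F_\lambda(s)$, and also at least $\log\det B$. Together with the choice $B=\eps$, this gives
\[
(1-t)F_\lambda(s)\leq\Lambda^\eps_{T_s}(t)\leq F_\lambda(s)+2Dt\lambda .
\]
As $F_\lambda(s)\leq C$, Theorem \ref{thm:main} implies
\[
|F_\lambda(s_0)-F_\lambda(s_1)|\leq Ct\lambda+2D\,\mathcal E(\lambda)/t .
\]
The same bound holds for $F_{2\lambda}$. We take $t=\sqrt{\mathcal E(\lambda)/\lambda}$, which by \eqref{eq:chi} lies in $(0,1)$ for large $\lambda$.

\textsc{Claim 2.} $V_\lambda(s_0)\geq\lambda\,\mu_{|P(X)-a|}\big([0,e^{-3\lambda}]\big)$.\\
The function $u\mapsto\log\frac{u^2+e^{-2\lambda}}{u^2+e^{-4\lambda}}$ is positive, and on $[0,e^{-2\lambda}]$ it is at least $2\lambda-\log2\geq\lambda$. Hence $V_\lambda(s_0)\geq\lambda N_{T_{s_0}}(e^{-2\lambda})$. Since $\|T_{s_0}-T_0\|\leq Ce^{-3\lambda}$, the claim follows for large $\lambda$ from \eqref{eq:N} and \eqref{eq:lin}.

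\textsc{Claim 3.} $V_\lambda(s_1)\leq Ce^{-\lambda/(3d)}$.\\
The inverses of $U(X^s)$ and $V(X^s)$ in \eqref{eq:lin} are bounded for $s\in[0,1]$, and $\Phi^*(X^{s_1})\leq ne^{\lambda/d}$. By \eqref{eq:N} and Lemma \ref{lem:apriori},
\[
N_{T_{s_1}}(u)\leq C\big(e^{\lambda/2}u\big)^{2/(3d)}
\]
for $u$ below a fixed constant. As $N_{T_{s_1}}\leq D$, this holds for all $u>0$. Therefore
\[
V_\lambda(s_1)\leq\int_0^\infty\log\Big(1+\frac{e^{-2\lambda}}{u^2}\Big)\dd N_{T_{s_1}}(u)=\int_0^\infty\frac{2N_{T_{s_1}}(e^{-\lambda}v)}{v(1+v^2)}\,\dd v\leq Ce^{-\lambda/(3d)} .
\]
The three claims give the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tails} $(i)$]
A given $s$ contributes to $\mathcal E(\lambda)$ only when $\frac16\log(1/s)\leq\lambda\leq d\log(1/s)$. By Tonelli's theorem,
\[
\int_1^\infty\mathcal E(\lambda)\,\frac{\dd\lambda}{\lambda}\leq\log(6d)\int_0^1\Phi^*(X^s)\,\dd s<+\infty .
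\]
So $\lambda\mapsto Q_P(e^{-3\lambda})$ is square integrable by Proposition \ref{prop:window}.
\end{proof}

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

The entropy $\chi^*$ is additive over free variables \cite[Section 7]{Voi98}. Since $\beta>1/2$, Example \ref{ex:pareto} gives $\chi^*(X)>-\infty$. In particular, $X$ is non-degenerate.

Let $T_1,\ldots,T_m$ be finite rank operators with $\sum_j[T_j,Z_j]=0$. We have
\[
[T_2,X_1X_2X_1]=[T_2X_1X_2+X_2X_1T_2,\,X_1]+[X_1T_2X_1,\,X_2].
\]
Non-degeneracy of $X$ now implies
\[
T_1+T_2X_1X_2+X_2X_1T_2=0,\qquad X_1T_2X_1=0,\qquad T_3=\ldots=T_m=0 .
\]
As $\pi_\beta$ has no atom at $0$, the operator $X_1$ is injective and has dense range. Hence $T_2=0$, and then $T_1=0$. Thus $Z$ is non-degenerate.

Finally, $\|X_1\|\leq1/e$ and $\|X_2\|=2$, so
\[
Z_1^2+Z_2^2=X_1\big(1+X_2X_1^2X_2\big)X_1\leq2X_1^2 .
\]
Since $\beta\leq1$, we get $\tau\big(\log(Z_1^2+Z_2^2)\big)\leq\log2+2\tau(\log X_1)=-\infty$. Theorem \ref{thm:tails} $(ii)$, applied to $Z$, shows that $\chi^*(Z)=-\infty$. \qed

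\section{Logarithmic energy of one polynomial}\label{sec:energy}

In this section $P=\sum_wc_w\,w$ is self-adjoint of degree $d\geq1$. For a nonnegative polynomial weight $k$ and $\eps\in(0,1)$ put $\mu_s=\mu_{P(X^s)}$ and
\[
f_s(x)=-k(x)\int\log|x-y+i\eps|\,k(y)\,\mu_s(\dd y),\qquad I_\eps(s)=\int f_s\,\dd\mu_s .
\]
The function $I_\eps$ is continuous, and $I_\eps(s)$ increases to $I(k\mu_s)$ as $\eps\to0^+$. For $s>0$,
\begin{align}\label{eq:dI}
I_\eps'(s)=\sum_j\tau\Big(f_s'\big(P(X^s)\big)\,\big(\partial_jP(X^s)\#\xi_j^s\big)\Big).
\end{align}
Indeed, for a symmetric polynomial kernel in place of $-k(x)k(y)\log|x-y+i\eps|$ this follows from \eqref{eq:flow}, and we approximate our kernel in the $C^1$ norm on a compact square. Our aim is to bound \eqref{eq:dI} by a multiple of $1+\Phi^*(X^s)$.

Let $\Phi^*(Y)<+\infty$, $T=P(Y)$ and $\mu=\mu_T$. Below, words are evaluated at $Y$. For $w\in\cM$ define a complex measure $\nu_w$ and its Cauchy transform by
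\[
\nu_w(B)=\tau\big(w\,1_B(T)\big),\qquad G_w(z)=\int\frac{\nu_w(\dd x)}{z-x}.
\]
We have $|\nu_w|\leq\|w\|\mu$. The next lemma is in the spirit of the commutator method of Putnam \cite{Put67}.

\begin{lemma}\label{lem:key}
For every word $u$ and every real $\eps\neq0$,
\[
\Big\|\mathcal D_ju+\sum_{a,b}c_{ax_jb}\,b\,G_{au}(T+i\eps)\Big\|_2\leq2\|\xi_j\|_2\|u\| .
\]
\end{lemma}
\begin{proof}
Let $\lambda\in\R$ and apply Theorem \ref{thm:Dab} to the partial sums of the series $ue^{i\lambda P}$. Their images under $\mathcal D_j$ converge in norm, and Duhamel's formula identifies the limit. After multiplying it on the right by $e^{-i\lambda T}$, we obtain
\[
\Big\|\mathcal D_ju+i\sum_{a,b}c_{ax_jb}\,b\int_0^\lambda\tau\big(ue^{irT}a\big)e^{-irT}\,\dd r\Big\|_2\leq2\|\xi_j\|_2\|u\| .
\]
Now we average over $\lambda$, with the density $|\eps|e^{-|\eps\lambda|}$ on the half-line $\{\eps\lambda<0\}$. The average of $i\int_0^\lambda e^{ir(x-y)}\dd r$ is $(y+i\eps-x)^{-1}$, which gives the result.
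\end{proof}

\subsection{Quadratic polynomials}
The following inequality rests on the symmetrization of the Cauchy kernel over three points, familiar from the work of Melnikov \cite{Mel95}.

\begin{lemma}\label{lem:positive}
Let $q$ be a bounded real Borel function and $\eps>0$. Then
\[
\big\|q\,G_1(\cdot+i\eps)\big\|_{L^2(\mu)}\leq\big\|q\,G_1(\cdot+i\eps)+G_{q(T)}(\cdot+i\eps)\big\|_{L^2(\mu)} .
\]
\end{lemma}
\begin{proof}
After a dilation we may assume that $\eps=1$. Let
\[
K(u,v)=\Re\frac1{(u+i)(v-i)}=\frac{1+uv}{(1+u^2)(1+v^2)} .
\]
The square of the right hand side minus the square of the left hand side equals
\[
\iiint q(y)q(z)\,\widetilde K(y-x,z-x)\,\mu(\dd x)\mu(\dd y)\mu(\dd z),
\]
where
\begin{align*}
\widetilde K(u,v)&=K(u,v)+K(u,u-v)+K(v,v-u)\\
&=\frac{3}{(1+u^2)(1+v^2)}\Big(1+\frac{uv}{1+(u-v)^2}\Big).
\end{align*}
The function $1/(1+u^2)$ is positive definite. Hence $\widetilde K$ is a positive definite kernel, and the integral is nonnegative.
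\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one} $(i)$]
We take $k=1$ and $Y=X^s$, and fix $j$. Since $d\leq2$ and $P=P^*$, we have $\partial_jP(Y)=1\otimes y+y^*\otimes1$, where $y=c_{x_j}/2+\sum_lc_{x_jx_l}Y_l$. Lemma \ref{lem:key} with $u=1$ reads
\[
\big\|y\,G_1(T\pm i\eps)+G_{y^*}(T\pm i\eps)\big\|_2\leq2\|\xi_j\|_2 .
\]
Let $p(T)$ be the conditional expectation of $y$ onto $W^*(T)$ and put $y_0=y-p(T)$. Then $G_{y^*}=G_{\bar p(T)}$, and $y_0G_1(T\pm i\eps)$ is orthogonal to all functions of $T$. Therefore
\begin{align}
\|y_0G_1(T+i\eps)\|_2&\leq2\|\xi_j\|_2,\label{eq:q1}\\
\big\|p\,G_1(\cdot\pm i\eps)+G_{\bar p(T)}(\cdot\pm i\eps)\big\|_{L^2(\mu)}&\leq2\|\xi_j\|_2 .\label{eq:q2}
\end{align}
Let $q=\Re p$. The mean of the function in \eqref{eq:q2} with the upper sign and of the complex conjugate of the one with the lower sign is $qG_1(\cdot+i\eps)+G_{q(T)}(\cdot+i\eps)$. By Lemma \ref{lem:positive},
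\begin{align}\label{eq:q3}
\|q(T)G_1(T+i\eps)\|_2\leq2\|\xi_j\|_2 .
\end{align}
We have $f_s'(T)=-h$, where $h=\Re G_1(T+i\eps)$. So the $j$th term of \eqref{eq:dI} is
\[
-\tau\big((yh+hy^*)\xi_j\big)=-\tau\big((y_0h+hy_0^*+2q(T)h)\,\xi_j\big).
\]
By \eqref{eq:q1} and \eqref{eq:q3} its modulus is at most $8\|\xi_j\|_2^2$. Thus $|I_\eps'(s)|\leq8\Phi^*(X^s)$. We integrate over $(0,1)$ and let $\eps\to0^+$. The energy $I(\mu_1)$ is finite by Theorem \ref{thm:BM}.
\end{proof}

\subsection{Polynomials of arbitrary degree}
Let $\ell$ be the number of words of length at most $d$. Consider the manifold of pairs $(A,v)$, where $A$ is an $n$-tuple of Hermitian $\ell\times\ell$ matrices and $v\in\C^\ell$ is a unit vector. On this manifold define
\[
\varphi(A,v)=v^*P(A)v .
\]

\begin{defin}
We denote by $\Sigma_R(P)$ the set of values of $\varphi$ at its critical points with $\max_j\|A_j\|\leq R$. We put $g(x)=\prod_{c\in\Sigma_R(P)}(x-c)$.
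\end{defin}

By the semi-algebraic Sard theorem \cite[Section 9.6]{BCR98}, a polynomial function on a nonsingular real algebraic set has finitely many critical values. So $\Sigma_R(P)$ is finite.

The matrices $\Gamma_j$ and $W(x)$ below are indexed by words of length less than $d$. Let
\[
(\Gamma_j)_{b,a}=c_{a^*x_jb},\qquad W(x)_{a,b}=\frac{\dd\nu_{a^*b}}{\dd\mu}(x).
\]
The matrix $\Gamma_j$ is Hermitian, while $W(x)$ is bounded and positive semidefinite $\mu$-a.e. In the rest of this section, constants depend only on $P$ and $R$.

\begin{lemma}\label{lem:sard}
If $\max_j\|Y_j\|\leq R$, then for $\mu$-almost every $x$,
\[
g(x)^2\leq C\sum_j\Tr\big(W(x)\Gamma_jW(x)\Gamma_j\big).
\]
\end{lemma}
\begin{proof}
The gradient inequality of \L{}ojasiewicz \cite{Loj65} says that near any point $z$ a real analytic function satisfies $|\varphi-\varphi(z)|^\alpha\leq C\|\nabla\varphi\|$ for some $\alpha\in(0,1)$. We use it near critical points. By compactness,
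\begin{align}\label{eq:loj}
|g(\varphi)|\leq C\|\nabla\varphi\|\qquad\mbox{whenever }\max_j\|A_j\|\leq R .
\end{align}
Let $M$ be the matrix with columns $b(A)v$, where $b$ runs over words of length less than $d$, and let $W=M^*M$. The gradient of $\varphi$ is $2(P(A)-\varphi)v$ in the variable $v$, and $M\Gamma_jM^*$ in the variable $A_j$. Thus \eqref{eq:loj} gives
\begin{align}\label{eq:loj2}
g(\varphi)^2\leq C\|(P(A)-\varphi)v\|^2+C\sum_j\Tr(W\Gamma_jW\Gamma_j).
\end{align}
This inequality remains true for self-adjoint operators $A_j$ of norm at most $R$ on any Hilbert space. Indeed, compressing them to the span of the vectors $w(A)v$, with $w$ of length at most $d$, does not change these vectors, and this span embeds in $\C^\ell$.

We apply \eqref{eq:loj2} to the operators $Y_j$ on $L^2(\cM)$ and to $v=1_J(T)/\sqrt{\mu(J)}$, where $J=[x-r,x+r]$. Then $|\varphi-x|\leq r$, $\|(T-\varphi)v\|\leq2r$ and $W_{a,b}=\nu_{a^*b}(J)/\mu(J)$. It remains to let $r\to0^+$ and use differentiation of measures.
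\end{proof}

\begin{lemma}\label{lem:L3}
If $\max_j\|Y_j\|\leq R$, then $g^2\mu$ has a density $\varrho$ with $\|\varrho\|_{L^3}^3\leq C\,\Phi^*(Y)$.
\end{lemma}
\begin{proof}
Let $\rho_\eps$ and $W_\eps$ be the Poisson integrals at height $\eps$ of $\mu$ and of $W\mu$. We subtract the expressions in Lemma \ref{lem:key} for $\eps$ and $-\eps$. The term $\mathcal D_ju$ cancels, and for $u$ of length less than $d$ we get
\[
\Big\|\sum_bb\,\big(\Gamma_jW_\eps\big)_{b,u}(T)\Big\|_2\leq C\|\xi_j\|_2 .
\]
Squaring and summing over $u$ and $j$, we arrive at
\[
\sum_j\int\Tr\big(W_\eps\Gamma_jW\Gamma_jW_\eps\big)\,\dd\mu\leq C\,\Phi^*(Y).
\]
By the classical theorems on boundary values of Poisson integrals, $W_\eps/\rho_\eps\to W$ and $\rho_\eps\to\rho$ hold $\mu$-a.e. Here $\rho$ is the density of the absolutely continuous part of $\mu$, and $\rho=+\infty$ a.e.\ with respect to the singular part. Moreover, by the Cauchy--Schwarz inequality,
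\[
\Tr(W\Gamma_jW\Gamma_j)^2\leq\|W^{1/2}\Gamma_j\|_{HS}^2\,\|W^{1/2}\Gamma_jW\|_{HS}^2\leq C\Tr(W\Gamma_jW\Gamma_jW).
\]
Fatou's lemma and Lemma \ref{lem:sard} now give $\int_{\{g\neq0\}}\rho^2g^4\,\dd\mu\leq C\,\Phi^*(Y)$. So the singular part of $\mu$ is carried by the zeros of $g$. As $g$ is bounded on the support of $\mu$, the function $\varrho=g^2\rho$ has the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one} $(ii)$]
Choose $s_*\in(0,1]$ such that $\|X_j^s\|\leq R$ for $s\leq s_*$, and take $k=g^2$. For $s\in(0,s_*]$ let $\varrho_s$ be the density of $k\mu_s$ given by Lemma \ref{lem:L3}. Then $f_s=kU_s$, where
\[
U_s(x)=-\int\log|x-y+i\eps|\,\varrho_s(y)\,\dd y .
\]
By H\"older's inequality, $|U_s|\leq C\|\varrho_s\|_{L^3}$ on the support of $\mu_s$. The derivative $U_s'$ is a multiple of the conjugate Poisson integral of $\varrho_s$, so $\|U_s'\|_{L^3}\leq C\|\varrho_s\|_{L^3}$ by the theorem of M.~Riesz. Both bounds are uniform in $\eps$. Hence
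\[
\|f_s'\|_{L^2(\mu_s)}^2\leq C\|\varrho_s\|_{L^3}^2+C\int|U_s'|^2\varrho_s\,\dd x\leq C\big(1+\Phi^*(X^s)\big).
\]
From \eqref{eq:dI} we obtain
\[
|I_\eps'(s)|\leq C\,\|f_s'\|_{L^2(\mu_s)}\,\Phi^*(X^s)^{1/2}\leq C\big(1+\Phi^*(X^s)\big).
\]
Also $I_\eps(s_*)\leq C\|\varrho_{s_*}\|_{L^3}$. By \eqref{eq:chi}, $I_\eps(0)$ is bounded from above uniformly in $\eps$, and therefore $I(g^2\mu_{P(X)})<+\infty$.
\end{proof}

\section{Miscellaneous remarks}\label{sec:misc}

\subsection{A logarithmic moment of the entropy production}
The hypothesis of Theorem \ref{thm:BM} makes $\Phi^*(X^s)$ bounded. For finite energy it suffices to insert a logarithmic weight into \eqref{eq:chi}.

\begin{Corollary}
Assume that $\int_0^1\Phi^*(X^s)\log(1/s)^p\,\dd s<+\infty$ for some $p>1$. Then for every non-constant polynomial $P$,
\[
\inf_{a\in\C}\tau\big(\log|P(X)-a|\big)>-\infty .
\]
If moreover $P$ is self-adjoint, then $\chi^*(P(X))>-\infty$.
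\end{Corollary}
\begin{proof}
The assumption implies $\chi^*(X)>-\infty$, and by Tonelli's theorem $\int_1^\infty\lambda^{p-1}\mathcal E(\lambda)\,\dd\lambda<+\infty$. Since $\lambda^{-p}$ is integrable at infinity, so is $\sqrt{\mathcal E(\lambda)/\lambda}$, by the Cauchy--Schwarz inequality. Proposition \ref{prop:window} gives
\[
-\tau\big(\log|P(X)-a|\big)\leq\int_0^1Q_P(\eps)\,\frac{\dd\eps}{\eps}<+\infty .
\]
For self-adjoint $P$ we integrate this bound with respect to $\mu_{P(X)}(\dd a)$.
\end{proof}

\subsection{Polynomials without critical values}
If $\Sigma_R(P)$ does not meet the spectrum of $P(X)$, then Theorem \ref{thm:one} $(ii)$ gives $\chi^*(P(X))>-\infty$. The set $\Sigma_R(P)$ is empty for $P=x_1+P_0(x_2,\ldots,x_n)$, because the gradient of $\varphi$ in $A_1$ is then $vv^*$. By compactness, it is also empty for all polynomials of bounded degree which are close enough to a given non-constant linear one. The latter is a counterpart for $\chi^*$ of the perturbative result in \cite[Section 3]{CS16}.

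\subsection{Microstates entropy}
The entropy $\chi$ is additive over free single variables \cite{Voi94}, and for one variable it agrees with $\chi^*$. Thus in Theorem \ref{thm:counter} we have $\chi(X)>-\infty$, while $\chi(Z)\leq\chi^*(Z)=-\infty$ by \cite{BCG03}. Conjecture \ref{conj} therefore remains false if $\chi^*$ is replaced by $\chi$ in the hypothesis, in the conclusion, or in both.

\end{document}
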